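\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[width=160mm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem*{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Bz}{\mathbb{Z}}
\newcommand{\Bc}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\whPsi}{\widehat{\Psi}}
\newcommand{\tp}{\tilde p}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Finite-gap Fuchsian equations]{Finite-gap Fuchsian equations
with any number of false singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any number of distinct false singular points can be added to any Heun
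equation with half-odd exponents so that the resulting Fuchsian equation
is finite-gap. No genericity is assumed. The genus of the spectral curve
is that of the Heun equation, which is the least possible, except on
three hyperplanes of characteristics, where it is larger by at most one.
For five singular points we find all characteristics for which such an
existence theorem holds.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Sm} Smirnov studied the Fuchsian equation
\begin{equation}\label{eq:main}
\frac{d^2y}{dz^2}+P(z)\frac{dy}{dz}+Q(z)y=0
\end{equation}
with distinct singular points $0,1,a,\infty,b_1,\dots,b_M$ and
coefficients
\begin{align*}
P(z)&=\frac12\left(\frac{1-2m_1}z+\frac{1-2m_2}{z-1}
+\frac{1-2m_3}{z-a}\right)-\sum_{k=1}^M\frac{2n_k}{z-b_k},\\
Q(z)&=\frac1{4z(z-1)(z-a)}\Bigl(N(N-2m_0-1)z+\lambda
+\sum_{k=1}^M\frac{2n_k\rho_k}{z-b_k}\Bigr),\\
\rho_k&=b_k(b_k-1)(b_k-a)\Bigl(\frac{2m_1+n_k}{b_k}
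+\frac{2m_2+n_k}{b_k-1}+\frac{2m_3+n_k}{b_k-a}
+\sum_{j\ne k}\frac{4n_j}{b_k-b_j}\Bigr).
\end{align*}
The characteristics $m_i\geqslant0$, $n_k\geqslant1$ are integers, and
$N=\sum m_i+2\sum n_k$. The substitution
\begin{gather*}
\psi=y\,z^{-m_1/2}(z-1)^{-m_2/2}(z-a)^{-m_3/2}\prod_k(z-b_k)^{-n_k},\\
z=\frac{\wp(x)-e_1}{e_2-e_1},\qquad a=\frac{e_3-e_1}{e_2-e_1},\qquad
b_k=\frac{\wp(\delta_k)-e_1}{e_2-e_1}
\end{gather*}
turns \eqref{eq:main} into the Schr\"odinger equation
\begin{gather}
\psi_{xx}-u(x)\psi=E\psi,\label{eq:shr}\\
u(x)=\sum_{i=0}^3m_i(m_i+1)\wp(x-\omega_i)
+\sum_{k=1}^Mn_k(n_k+1)\{\wp(x-\delta_k)+\wp(x+\delta_k)\}.
\label{pot}
\end{gather}
Here $\omega_0=0,\omega_1,\omega_2,\omega_3$ are the half-periods,
$e_i=\wp(\omega_i)$, and $E$ is an affine function of $\lambda$.
Equation \eqref{eq:main} is called \emph{finite-gap} when $u$ is a
finite-gap potential. This happens exactly when the $b_k$ are false
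singular points for all $\lambda$, and the equation is then solved by
one quadrature \cite[Theorems 1 and 5]{Sm}.

For $M=0$ we have the Heun equation and the Darboux--Treibich--Verdier
potentials, which are always finite-gap \cite{TV}. For $M\geqslant1$ one
has to show that suitable points $b_k$ exist. For $M=1$, $n_1=1$ this
was done by Treibich \cite{Tr01} and by Smirnov \cite[Theorem 3]{Sm}.
The equations for the $\delta_k$ when $M$ is arbitrary and all $n_k=1$
can be found in \cite{Tak09}. For $M=2$ Treibich \cite{Tr25} found $27$
solutions on a generic elliptic curve, and Chou, Wang and Wu \cite{CWW}
proved that every curve has $27$, counted with multiplicity. Whether a
solution exists for every lattice, all $m_i$ and all $M$ is posed as an
open question in \cite[\S1]{Tr25}.

A new difficulty appears for $M\geqslant3$. Three poles with $n_k=1$ can
merge into one pole with $n_k=2$. So a count in which merged poles are
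allowed, or a result for generic $a$, does not give distinct points
$b_k$ for a prescribed $a$.

Here we answer Treibich's question affirmatively (Theorem~\ref{thm1}).
We continue one explicit trigonometric solution over the whole
fundamental domain of the modular group. Two maximum principles keep its
poles on a polygonal line of slope less than $\pi/8$, and on such a line
they cannot merge. We then show that the genus of this solution is the
least possible, unless the $m_i$ split into two pairs with equal sums;
in that case it exceeds the lower bound by at most one
(Theorem~\ref{thm2}). Finally we consider $n_k\geqslant2$. For $M=1$ we
prove that, apart from two families with a finer period lattice, there
are at most nine finite-gap equations with given characteristics
(Theorem~\ref{thm3}).

Section~1 lists the known results that we use. Section~2 introduces a
convenient coordinate, Section~3 contains the estimates, and the
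theorems are proved in Section~4. Examples are placed in the Appendix.

\section{Finite-gap elliptic potentials}

Let $J_0=u$, $J_1=u_{xx}-3u^2,\dots$ be the differential polynomials of
the KdV hierarchy. They are even elliptic functions whenever $u$ is.
By genus we always mean arithmetic genus.

\begin{prop}[\cite{DMN}; see also {\cite[\S\S1, 3]{Sm}}]\label{p1}
A potential $u$ is finite-gap of genus at most $G$ if and only if
$1,J_0,\dots,J_G$ are linearly dependent. Its genus $g$ is the least
degree of a solution $\whPsi=E^g+\sum_{j=1}^g\gamma_j(x)E^{g-j}$ of the
equation
\begin{equation}\label{eq:3}
\whPsi_{xxx}=4(u+E)\whPsi_x+2u_x\whPsi
\end{equation}
for products of solutions of \eqref{eq:shr}. Each $\gamma_j$ is a linear
combination of $1,J_0,\dots,J_{j-1}$. The spectral curve is
\begin{equation}\label{curve}
w^2=(u+E)\whPsi^2+\tfrac14\whPsi_x^2-\tfrac12\whPsi\whPsi_{xx},
\end{equation}
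where the right side is a monic polynomial in $E$ of degree $2g+1$,
independent of $x$.
\end{prop}

\begin{prop}[\cite{GW}, {\cite[Proposition 3.3]{DG}}]\label{p2}
The potential \eqref{pot} is finite-gap if and only if all solutions of
\eqref{eq:shr} are meromorphic for all $E$. This holds if and only if,
for each $k$, the Laurent series of $u$ at $\delta_k$ has no terms of
degrees $1,3,\dots,2n_k-1$.
\end{prop}

At the half-periods the corresponding conditions hold because $u$ is
even. We also need the following classical facts (see \cite{WW}). The
inequality in \eqref{theta} describes the image of the fundamental
domain under the modular function $\theta_2^4/\theta_3^4$.

\begin{prop}\label{p3}
Let $\omega=\omega_1$, $\tau=\omega_3/\omega$ and $q=e^{\ii\pi\tau}$,
where $\im\tau>0$, $|\re\tau|\leqslant\frac12$, $|\tau|\geqslant1$. Then
$|q|^2\leqslant e^{-\pi\sqrt3}$, and
\begin{gather}
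e_1-e_2=\Bigl(\frac\pi{2\omega}\Bigr)^2\theta_4^4,\quad
e_1-e_3=\Bigl(\frac\pi{2\omega}\Bigr)^2\theta_3^4,\quad
|e_2-e_3|\leqslant\min_{i=2,3}|e_1-e_i|,\label{theta}\\
\wp''(x)=\sum_{n\in\Bz}\frac6{(x-2n\omega)^4}
+32\Bigl(\frac\pi{2\omega}\Bigr)^4\sum_{n\geqslant1}
\frac{n^3q^{2n}}{1-q^{2n}}\cos\frac{n\pi x}\omega.\label{fourier}
\end{gather}
Moreover
$\theta_3\theta_4=\bigl(1+2\sum_{n\geqslant1}(-1)^nq^{2n^2}\bigr)^2$.
\end{prop}

\section{Equations for the poles and a change of variable}

Put
\[
\wp_i(x)=\wp(x-\omega_i),\qquad \kappa_i=m_i+\tfrac12,\qquad
\nu_i=m_i(m_i+1).
\]
Suppose that all $n_k=1$. By Proposition~\ref{p2} and the identity
$4\wp(2x)=\sum\wp_i(x)$, the potential \eqref{pot} is finite-gap if and
only if
\begin{equation}\label{sys}
F_j:=W'(\delta_j)+\sum_{k\ne j}U_x(\delta_j,\delta_k)=0,
\qquad j=1,\dots,M,
\end{equation}
where
\begin{equation}\label{WU}
W=\frac12\sum_i\kappa_i^2\wp_i=\frac12\wp(2x)+\frac12\sum_i\nu_i\wp_i,
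\qquad U(x,y)=\wp(x-y)+\wp(x+y).
\end{equation}

We are free to renumber the nonzero half-periods, to shift $x$ by a
half-period, and to rescale the lattice. So we may assume that $\tau$ is
as in Proposition~\ref{p3} and that
\begin{equation}\label{norm}
m_0+m_1\geqslant m_2+m_3,\qquad \omega=\tfrac\pi2\theta_3\theta_4 .
\end{equation}
Let $\Qq$ be the set of all these values of $q$, together with $q=0$. It
is compact, and it is the closure of its connected interior. At $q=0$ we
use the limits $\omega=\pi/2$, $\wp=\sin^{-2}x-\frac13$,
$\wp_2=\wp_3=-\frac13$.

Put $\alpha=e_1-e_2$, $\beta=e_1-e_3$ and $\sigma=\alpha+\beta$. By
\eqref{theta} and \eqref{norm},
\begin{equation}\label{ab}
\alpha\beta=1,\qquad |\alpha^2-1|\leqslant1,\qquad
|\beta^2-1|\leqslant1,\qquad |\alpha-\beta|\leqslant1 .
\end{equation}
Hence $2\cos\arg\alpha^2\geqslant\max(|\alpha|^2,|\alpha|^{-2})\geqslant1$
and $|\sigma^2-4|\leqslant1$. Since $\alpha=\beta=1$ at $q=0$,
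continuity gives
\begin{equation}\label{args}
|\arg\alpha|=|\arg\beta|\leqslant\frac\pi6,\qquad
|\arg\sigma|<\frac\pi{12},\qquad |\sigma|\geqslant\sqrt3 .
\end{equation}

We shall work with the variable $\zeta=1/(\wp(x)-e_1)$. Write
$A=1+\alpha\zeta$ and $B=1+\beta\zeta$, so that
$AB=1+\sigma\zeta+\zeta^2$. Then $\zeta_x^2=4\zeta AB$, and
\begin{equation}\label{wpi}
\wp_0-e_1=\frac1\zeta,\quad \wp_1-e_1=\zeta,\quad
\wp_2-e_1=-\frac{\alpha B}A,\quad \wp_3-e_1=-\frac{\beta A}B .
\end{equation}
Each of these four functions $f$ satisfies $f_{xx}=2+4\sigma f+6f^2$.
Put also
\[
h_0=\frac1{AB},\qquad h_1=\frac{\sigma\zeta}{AB},\qquad
h_2=\frac{\zeta^2}{AB},\qquad h_0+h_1+h_2=1 .
\]
On the ray $\arg\zeta=\pi/6$ we have $0<\arg AB<\pi/3$, and therefore
\begin{equation}\label{h}
\re h_i>0\quad(i=0,1,2),\qquad \im h_0<0<\im h_2 .
\end{equation}

\begin{lem}\label{l1}
The integral
\begin{equation}\label{map}
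x(\zeta)=\frac12\int_0^\zeta(\zeta+\sigma+\zeta^{-1})^{-1/2}\,d\log\zeta
\end{equation}
maps the sector $|\arg\zeta|<\pi/6$ conformally onto a convex domain $K$
with corners $x(0)=0$ and $x(\infty)=\omega$. For $x\in\overline K$,
both $x$ and $\omega-x$ lie in the closed sector $|\arg|\leqslant\pi/12$.
\end{lem}

\begin{proof}
The function \eqref{map} is inverse to $\zeta(x)$. It is jointly
continuous in $q$ and in $\zeta$ on the closed sector, including
$\infty$. The point $x(\infty)$ is a half-period that depends
continuously on $q$ and equals $\pi/2$ at $q=0$, so it is $\omega$.

The numbers $\zeta,\sigma,\zeta^{-1}$ lie in the sector, so the argument
of $(\zeta+\sigma+\zeta^{-1})^{-1/2}$ is at most $\pi/12$ in absolute
value. Integration along rays gives the last assertion. It also shows
that the images of the two boundary rays are graphs over the real axis.
On the upper ray the derivative of this argument with respect to
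$\log|\zeta|$ is $-\frac12\im(h_2-h_0)<0$, so its image is a strictly
concave graph. In the same way the image of the lower ray is strictly
convex. The two graphs bound a convex domain, and the argument principle
completes the proof.
\end{proof}

Let $K^*=\overline K\setminus\{0,\omega\}$, which is convex, and let
$S=\{d\ne0:|\arg d|<\pi/8\}$.

\begin{dfn}
A \emph{chain} is a tuple $(\delta_1,\dots,\delta_M)\in K^M$ such that
$\delta_{j+1}-\delta_j\in S$ for $1\leqslant j<M$.
\end{dfn}

Chains form an open convex subset of $\Bc^M$. For a chain, the numbers
$\zeta(\delta_k)$ are distinct and differ from $0,\infty,-\alpha,-\beta$.
So the points $b_k$ are distinct and differ from $0,1,a,\infty$.

\section{Estimates in the domain $K$}

For $0\leqslant t\leqslant1$ put $W_t=t^2\wp_0+(1-t)^2\wp_1$. If
$c_i\geqslant0$ and
\begin{equation}\label{dom}
c_2+c_3\leqslant(\sqrt{c_0}+\sqrt{c_1})^2,
\end{equation}
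then, for a suitable $t$, the function $\sum c_i\wp_i$ is a combination
of $W_t$, $W_t+\wp_2$ and $W_t+\wp_3$ with nonnegative coefficients. The
coefficient of $W_t$ is positive when \eqref{dom} is strict. By
\eqref{norm}, the strict inequality holds for $c_i=\kappa_i^2$. The
inequality also holds for $c_i=\nu_i$, because
\[
\nu_2+\nu_3\leqslant(m_0+m_1)(m_0+m_1+1)=\nu_0+\nu_1+2m_0m_1 .
\]

\begin{lem}\label{l2}
For $x\in K^*$ we have $\re\wp''(2x)\geqslant\frac12$ and
$\re W''(x)\geqslant1$.
\end{lem}

\begin{proof}
Let $r=|\zeta|$ and $L=2(1+r)^2/(1+r^2)\leqslant4$. By \eqref{args},
$\re\sigma\zeta\geqslant r$. Also $\re\zeta^2\geqslant r^2/2$, and the
same bounds hold for $1/\zeta$ with $1/r$ in place of $r$. Hence
\[
\re\wp_1''\geqslant L(1+r^2),\qquad \re\wp_0''\geqslant L(1+r^{-2}).
\]
From \eqref{wpi},
\[
\wp_2''=2(\alpha^2-1)\frac{1-2(\alpha-\beta)\zeta-\zeta^2}{A^2}.
\]
By \eqref{ab}, $|\alpha^2-1|\leqslant\min(1,|\alpha|^2)$. Since
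$\re\alpha\zeta>0$, we have $|A|^2\geqslant1+|\alpha|^2r^2$. Thus
$|\wp_2''|\leqslant L$, and likewise $|\wp_3''|\leqslant L$. It follows
that
\[
16\re\wp''(2x)=\sum_i\re\wp_i''\geqslant2(1+r)^2(1+r^{-2})-8\geqslant8 .
\]
Next, $t^2(1+r^{-2})+(1-t)^2(1+r^2)\geqslant1$, so $\re W_t''\geqslant L$.
The decomposition above gives $\re\sum\nu_i\wp_i''\geqslant0$, and the
second assertion follows from \eqref{WU}.
\end{proof}

\begin{lem}\label{l3}
Let $x,y\in\overline K$, and let $d=x-y$ be nonzero with
$|\arg d|\leqslant\pi/8$. Then $\re\wp''(d)>-\frac25$. If
$|\arg d|=\pi/8$, then also $\re(\wp'(d)/d)>-\frac25$.
\end{lem}

\begin{proof}
Put $H(v)=\wp''(v)-6v^{-4}$ and $T=\overline S\cap(\omega-\overline S)$.
The set $T$ is convex. It contains $0$, and by Lemma~\ref{l1} it
contains $d$, since $\omega-d=(\omega-x)+y$.

Let $v\in T$. For $n\geqslant1$ we have $2n\omega\pm v\in\overline S$,
so the terms with $n\ne0$ in the first sum of \eqref{fourier} have
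nonnegative real part at $v$. The angle between $v$ and $\omega-v$ is at
most $\pi/4$, so $|\im(v/\omega)|\leqslant\frac12\tan\frac\pi8<\frac14$.
Proposition~\ref{p3} gives $|q|^2e^{\pi/4}<0.01$ and
$|\theta_3\theta_4|>0.98$, whence $|\pi/2\omega|^4<1.1$. Therefore
\[
\re H(v)\geqslant-\frac{32\cdot1.1}{0.995}\sum_{n\geqslant1}n^3(0.01)^n
>-\frac25 .
\]
It remains to note that $\re d^{-4}\geqslant0$, with equality when
$|\arg d|=\pi/8$, and that $\wp'(d)/d=-2d^{-4}+\int_0^1H(td)\,dt$.
\end{proof}

For a rational function $f$ of $\zeta$ put $\Phi[f]=h_2\,df/d\zeta$.

\begin{lem}\label{l4}
Let $x\in K^*$ and $\arg\zeta(x)=\pi/6$. Then at the point $x$
\begin{enumerate}
\item[(a)] $\im\Phi[W]>0$;
\item[(b)] $\im\Phi[U(\cdot,y)]\geqslant0$ for every $y\in K^*$,
$y\ne x$, with $y-x\in\overline S\cup(-\overline S)$.
\end{enumerate}
If $\arg\zeta(x)=-\pi/6$, both inequalities are reversed.
\end{lem}

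\begin{proof}
The last sentence follows from the rest by complex conjugation, which
preserves $\Qq$.

(a) By \eqref{h}, $\Phi[W_t]=-t^2h_0+(1-t)^2h_2$ has positive imaginary
part. So it is enough to prove $\im\Phi[W_t+\wp_2]\geqslant0$; the case
of $\wp_3$ is obtained by exchanging $\alpha$ and $\beta$. Put
\[
p=\frac{\alpha\zeta}A=p_1+\ii p_2,\qquad
\tp=\frac{\beta\zeta}B=\tp_1+\ii\tp_2 .
\]
The arguments of $\alpha\zeta$ and $\beta\zeta$ lie in $[0,\pi/3]$, so
$p_2,\tp_2\geqslant0$. We have $h_0=(1-p)(1-\tp)$, $h_2=p\tp$ and
$\Phi[\wp_2]=h_0p^2-h_2(1-p)^2$. Hence
\[
\Phi[W_t+\wp_2]=2p(1-p)(p-t)+(p+\tp-1)(p-t)^2 .
\]
The imaginary part of this expression is
\[
\tp_2(p_1-t)^2+p_2(\tp_1-t)^2
+p_2\bigl[2p_1(1-p_1)-(\tp_1-p_1)^2-p_2(\tp_2-p_2)\bigr].
\]
The square bracket is at least
\[
2\bigl(p_1(1-p_1)-p_2^2\bigr)-|\tp-p|^2
=\frac{2\re\alpha\zeta}{|A|^2}
-|\alpha-\beta|^2\,\frac{|\alpha\zeta|}{|A|^2}\,\frac{|\beta\zeta|}{|B|^2}.
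\]
This is nonnegative, because $2\re\alpha\zeta\geqslant|\alpha\zeta|$,
$|\alpha-\beta|\leqslant1$ and $|\beta\zeta|\leqslant|B|^2$.

(b) Let $\xi=\zeta(y)$ and $C=(\zeta+\xi)/(\zeta-\xi)$. The addition
theorem gives
\[
U=2e_1+2\,\frac{(\zeta+\xi)(1+\zeta\xi)+2\sigma\zeta\xi}{(\zeta-\xi)^2},
\]
and differentiation gives
\[
2\Phi[U]=-2C^3+(h_2-h_0)(3C^2-1)+2h_1C .
\]
Write $\xi/\zeta=e^{-\ell-\ii\eta}$ with $\ell$ real and
$0\leqslant\eta\leqslant\pi/3$. Put $s=e^{-|\ell|}$, $c=\cos\eta$ and
$D=1-2sc+s^2$. Then $C=X-\ii Y$, where $|X|=(1-s^2)/D$ and
$Y=2s\sin\eta/D\geqslant0$. We obtain
\begin{multline*}
2\im\Phi[U]=2Y\bigl[3X^2-Y^2-3X\re(h_2-h_0)-\re h_1\bigr]\\
+\bigl[(3X^2-3Y^2-1)\im(h_2-h_0)+2X\im h_1\bigr].
\end{multline*}
Both brackets are nonnegative as soon as
\begin{equation}\label{XY}
3Y^2\leqslant(3|X|+1)(|X|-1).
\end{equation}
Indeed, \eqref{XY} implies $|X|\geqslant1$. By \eqref{h} and
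$\sum h_i=1$, the first bracket is then at least
$3X^2-Y^2-3|X|\geqslant0$. Also $|\im h_1|\leqslant\im(h_2-h_0)$, so the
second is at least $(3X^2-3Y^2-1-2|X|)\im(h_2-h_0)\geqslant0$. In terms
of $s$ and $c$, inequality \eqref{XY} reads
\begin{equation}\label{sc}
2c+2sc^2-5s+s^3\geqslant0 .
\end{equation}

To prove \eqref{sc}, follow $\log\zeta$ along the segment from $x$ to
$y$, which lies in $K^*$. By \eqref{map}, this path makes an angle at
most $\pi/8+\pi/12=5\pi/24$ with the real axis. Where
$|\arg\zeta|\leqslant\pi/12$, the angle is at most $\pi/8+\pi/24=\pi/6$.
We have $\cot(5\pi/24)>1.3$ and $\cot(\pi/6)>1.73$, and $\arg\zeta$
takes all values between $\pi/6-\eta$ and $\pi/6$ on the path. Hence
$|\ell|\geqslant\ell_0(\eta)$, where $\ell_0$ is the continuous function
with $\ell_0(0)=0$, slope $1.73$ on $[\pi/12,\pi/4]$, and slope $1.3$
elsewhere. The function $s_0=e^{-\ell_0}$ satisfies
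\[
s_0(0)=1,\quad s_0(\tfrac\pi{12})<0.72,\quad s_0(0.6)<0.4,\quad
s_0(\tfrac\pi4)<0.29,\quad s_0(\tfrac\pi3)<0.21,
\]
and it is convex between consecutive points of this list. Comparing it
with concave functions at these points, we get the bounds for $s$ in the
following three cases.

If $0\leqslant\eta\leqslant0.6$, then $s\leqslant1-\eta$. Since
$c\geqslant1-\eta^2/2$ and $c^2\geqslant1-\eta^2$, the left side of
\eqref{sc} is at least $(1-s)^2(2+s)-\eta^2(1+2s)\geqslant0$.

If $0.6\leqslant\eta\leqslant\pi/4$, then $s\leqslant c/2$ and
$2c^2\geqslant1$. The left side is at least $2c-4s\geqslant0$.

If $\pi/4\leqslant\eta\leqslant\pi/3$, then $s\leqslant4c/9$ and
$2c^2\geqslant\frac12$. The left side is at least $2c-\frac92s\geqslant0$.
\end{proof}

\section{Finite-gap Fuchsian equations}

\begin{thm}\label{thm1}
For every $a\in\Bc\setminus\{0,1\}$, all $m_i\in\Bz_{\geqslant0}$ and
every $M\geqslant1$ there are pairwise distinct points
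$b_1,\dots,b_M\in\Bc\setminus\{0,1,a\}$ such that equation
\eqref{eq:main} with $n_1=\dots=n_M=1$ is finite-gap.

More precisely, in the normalization of Section~2, for every $q\in\Qq$
exactly one chain solves \eqref{sys}. It is a nondegenerate solution,
continuous in $q$ on $\Qq$ and holomorphic in the interior.
\end{thm}

\begin{proof}
\emph{Nondegeneracy and uniqueness.} At any chain, for $v\in\Bc^M$,
\begin{multline*}
\sum_{j,k}\bar v_j\frac{\partial F_j}{\partial\delta_k}v_k
=\sum_jW''(\delta_j)|v_j|^2\\
+\sum_{j<k}\bigl\{\wp''(\delta_k-\delta_j)|v_j-v_k|^2
+\wp''(\delta_k+\delta_j)|v_j+v_k|^2\bigr\}.
\end{multline*}
Since $(\delta_j+\delta_k)/2\in K$, Lemmas~\ref{l2} and~\ref{l3} show
that the real part is at least
\[
\sum_j|v_j|^2+\sum_{j<k}\bigl\{\tfrac12|v_j+v_k|^2-\tfrac25|v_j-v_k|^2\bigr\}
=\Bigl|\sum_jv_j\Bigr|^2+\frac1{10}\sum_{j<k}|v_j-v_k|^2 .
\]
This is positive for $v\ne0$, so the Jacobian matrix is invertible. If
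two different chains solved \eqref{sys}, we could take for $v$ their
difference and integrate along the segment between them, which would
give $0>0$.

By the implicit function theorem, the set $\Qq'$ of those $q\in\Qq$ for
which a chain solves \eqref{sys} is open in $\Qq$, and the solution
depends on $q$ as stated. Since $\Qq$ is connected, it remains to show
that $\Qq'$ contains $0$ and is closed.

\emph{The point $q=0$.} Let $P_M$ be the Jacobi polynomial of degree $M$
with parameters $(m_0-\frac12,m_1-\frac12)$. The function
\begin{equation}\label{jac}
\varphi(x)=\sin^{m_0}x\,\cos^{m_1}x\;P_M(\cos2x)
\end{equation}
has $M$ simple zeros $\delta_1<\dots<\delta_M$ in $(0,\pi/2)$, and they
form a chain. It satisfies $\varphi''=u_0\varphi$, where
\cite[\S4.24]{Sz}
\[
u_0=\frac{m_0(m_0-1)}{\sin^2x}+\frac{m_1(m_1-1)}{\cos^2x}-(m_0+m_1+2M)^2 .
\]
Up to a constant, $u_0-2(\log\varphi)''$ is the potential \eqref{pot} at
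$q=0$. With $t=x-\delta_k$ we have
\[
\varphi=\varphi'(\delta_k)\,t\bigl(1+\tfrac16u_0(\delta_k)t^2
+\tfrac1{12}u_0'(\delta_k)t^3+\dots\bigr).
\]
So this potential has no term linear in $t$, which is \eqref{sys}.

Now let a sequence in $\Qq'$ converge to $q$. Passing to a subsequence,
we may assume that the solutions converge to a point of
$\overline K^M$. We show in three steps that the limit is a chain
solving \eqref{sys}.

\emph{The poles do not merge.} Put $\delta_0=0$ and
$\delta_{M+1}=\omega$, and group the indices $0,\dots,M+1$ by the limits
of the $\delta_j$. All differences $\delta_{j+1}-\delta_j$ lie in $S$,
so each group consists of consecutive indices.

Suppose that a group has at least two elements and does not contain
$M+1$. Let $j$ be its largest element. The unbounded terms of $F_j$ are
$\wp'(\delta_j-\delta_k)$ with $1\leqslant k<j$ in the group and, if the
group contains $0$, also $\wp'(\delta_j+\delta_k)$ and
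$\frac12\kappa_0^2\wp'(\delta_j)$. There is at least one such term. Each
is a positive multiple of $-d^{-3}+O(1)$ with $d\to0$ and
$|\arg d|\leqslant\pi/8$. Hence $\re F_j\to-\infty$, which is absurd.

If the group contains $M+1$ and has at least two elements, let $j$ be
its smallest element. The unbounded terms are now positive multiples of
$-\wp'(d)$, with $d=\delta_k-\delta_j$, $2\omega-\delta_j-\delta_k$ or
$\omega-\delta_j$. Hence $\re F_j\to+\infty$, which is again absurd.

So the limit, which we again denote by $(\delta_j)$, consists of
distinct points of $K^*$. It solves \eqref{sys}, and
$\delta_k-\delta_j\in\overline S$ for $j<k$.

\emph{The poles stay inside $K$.} Since $\zeta_x\ne0$ on $K^*$, the
equation $F_j=0$ means that $\Phi[W]+\sum_{k\ne j}\Phi[U(\cdot,\delta_k)]$
vanishes at $\delta_j$. By Lemma~\ref{l4} this is impossible for
$\delta_j\in\partial K$.

\emph{The slopes stay below $\pi/8$.} Suppose that
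$d=\delta_{j+1}-\delta_j$ has $|\arg d|=\pi/8$. Put $x_t=\delta_j+td$.
The term $\wp'(\delta_j+\delta_{j+1})$ cancels in $F_{j+1}-F_j$, so
\[
0=\frac{F_{j+1}-F_j}d=\frac{2\wp'(d)}d+\int_0^1\Bigl(W''(x_t)
+\sum_{k\ne j,j+1}\{\wp''(x_t-\delta_k)+\wp''(x_t+\delta_k)\}\Bigr)dt .
\]
For each $k$ in the sum, one of $\pm(x_t-\delta_k)$ lies in
$\overline S\setminus\{0\}$. By Lemmas~\ref{l2} and~\ref{l3}, each term
in braces has positive real part, and the real part of the right side
exceeds $-\frac45+1$. This contradiction completes the proof.
\end{proof}

\begin{rem}
For real $a$, a solution of \eqref{sys} can be found by minimizing a
real energy, as Muller \cite{Mu} does in the trigonometric case. Zeros
of Jacobi polynomials are well known as trigonometric Calogero--Moser
equilibria; see \cite{OS}. The estimates of Section~3 take the place of
minimization when $a$ is not real.
\end{rem}

We turn to the genus. For $\eps\in\{\pm1\}^4$ put
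\[
l_i=\tfrac12-\eps_i\kappa_i\in\{-m_i,\,m_i+1\},\qquad
\mu_\eps=\frac12\sum_i\eps_i\kappa_i=1-\frac12\sum_il_i .
\]
Call $\eps$ \emph{admissible} if $\mu_\eps\in\Bz$. Changing one sign
changes $\mu_\eps$ by half an odd integer. So the admissible vectors
form four pairs $\pm\eps$, and vectors from different pairs are
orthogonal. Define $g_0$ by $2g_0+1=\sum_{\pm\eps}|\mu_\eps|$, with one
term for each pair. With $N_0=\sum m_i$ this gives
\[
g_0=\begin{cases}
\max\{\max m_i,\ N_0/2-\min m_i\},& N_0\text{ even},\\
\max\{\max m_i,\ (N_0+1)/2\},& N_0\text{ odd},
\end{cases}
\]
which is the genus of the Heun equation with the same $m_i$
\cite{TV,Sm}.

\begin{thm}\label{thm2}
Every finite-gap equation \eqref{eq:main} has genus $g\geqslant g_0$.
For the equation given by the chain of Theorem~\ref{thm1}, for every $a$
and every $M$,
\[
g=g_0\ \text{ if }\ m_0+m_1>m_2+m_3,\qquad
g\leqslant g_0+1\ \text{ if }\ m_0+m_1=m_2+m_3 .
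\]
Here the $m_i$ are numbered as in Section~2.
\end{thm}

The lower bound appears in \cite{Tr25} in the language of tangential
covers. We derive it again because we need the exact formula
\eqref{gen}. The spaces $V_\eps$ below imitate the invariant spaces used
for the Heun equation in \cite{Tak03}.

\begin{proof}
Near $\omega_i$, with $t=x-\omega_i$, equation \eqref{eq:shr} has
solutions $\psi_i^+=t^{-m_i}(1+\dots)$ and $\psi_i^-=t^{m_i+1}(1+\dots)$.
The series contain only even powers of $t$ and are entire in $E$. Since
$\whPsi$ is even in $t$ and $\psi_i^+\psi_i^-$ is odd,
\begin{equation}\label{UV}
\whPsi=G_i^+(E)(\psi_i^+)^2+G_i^-(E)(\psi_i^-)^2,\qquad
w^2=-(2m_i+1)^2G_i^+G_i^- ,
\end{equation}
where the second formula comes from \eqref{curve}. By \eqref{eq:3},
$4\gamma_{j+1}'=\gamma_j'''-4u\gamma_j'-2u'\gamma_j$, with $\gamma_0=1$
and $\gamma_{g+1}=0$. So $\gamma_j=O(t^{-2j})$, and in passing from $j$
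to $j+1$ the coefficient of $t^{-2j}$ is multiplied by
$\frac{2j+1}{2j+2}(j(j+1)-\nu_i)$. Hence $g\geqslant m_i$, and $G_i^+$
is a polynomial of degree exactly $g-m_i$.

Let $E_0$ be a root of $w^2$. By the minimality of $g$, the function
$\whPsi(\cdot,E_0)$ is not zero. So exactly one of $G_i^\pm(E_0)$ is
nonzero; let $\eps_i$ be its superscript. Then $\whPsi(\cdot,E_0)$ is
the square of a meromorphic solution that has order $l_i$ at $\omega_i$.
As a rational function of $\wp$, it has orders $l_i$ at the four branch
values and even orders elsewhere. Thus $\sum l_i$ is even and $\eps$ is
admissible.

Let $d_\eps$ be the number of roots with sign vector $\eps$, counted
with multiplicity. Exactly $g-m_i$ of the $2g+1$ roots have $\eps_i=-1$,
so $\sum_\eps\eps_id_\eps=2\kappa_i$. By orthogonality,
$d_\eps-d_{-\eps}=\mu_\eps$. Therefore
\begin{equation}\label{gen}
g=g_0+\sum_{\pm\eps}\min(d_\eps,d_{-\eps})\geqslant g_0 .
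\end{equation}

Now take the chain of Theorem~\ref{thm1}. For admissible $\eps$ let
$V_\eps(q)$ be the space of functions
\[
\chi=\frac{\zeta^{l_0/2}A^{l_2/2}B^{l_3/2}R(\zeta)}
{\prod_k(\zeta-\zeta(\delta_k))},\qquad
R\in\Bc[\zeta],\quad\deg R\leqslant M-1+\mu_\eps,
\]
whose Laurent series in $x-\delta_k$ have no constant term for
$k=1,\dots,M$. The degree bound says that $\chi$ has order at least
$l_1$ at $\omega_1$.

We claim that $d_\eps\leqslant\dim V_\eps(q)$ for $q\ne0$. Let $E_0$ be
a root of multiplicity $d$ with sign vector $\eps$, and expand
$\whPsi^{1/2}=\sum_j\chi_j(x)(E-E_0)^j$. Each $\chi_j$ is $\chi_0$ times
a rational function of $\zeta$. By \eqref{UV}, for each $i$ the series
agrees modulo $(E-E_0)^d$ with the solution
$(G_i^{\eps_i})^{1/2}\psi_i^{\eps_i}$. Solutions of \eqref{eq:shr} are
regular away from the poles of $u$, and at $\delta_k$ they have at most
a simple pole and no constant term. Hence $\chi_0,\dots,\chi_{d-1}$ lie
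in $V_\eps(q)$ and form a Jordan chain of $\partial_x^2-u$ with
eigenvalue $E_0$. Jordan chains with different eigenvalues are linearly
independent, and the claim follows.

The space $V_\eps(q)$ is defined by $M$ linear equations on $R$ whose
coefficients are continuous in $q$. So
$\dim V_\eps(q)\leqslant\dim V_\eps(0)$ for small $q$. At $q=0$ we have
$\zeta=\tan^2x$ and $A=B=\cos^{-2}x$. With $\varphi$ from \eqref{jac}
and $s=\sin^2x$, every $\chi\in V_\eps(0)$ satisfies
\[
\varphi\chi=s^{r_0}(1-s)^{r_1}\widetilde R(s),\qquad
\widetilde R\in\Bc[s],\quad\deg\widetilde R\leqslant M-1+\mu_\eps .
\]
Here $r_i=0$ if $\eps_i=1$, and $r_i=\kappa_i$ if $\eps_i=-1$. Since
$\varphi(\delta_k)=\varphi''(\delta_k)=0$, the condition at $\delta_k$
says that $(\varphi\chi)'(\delta_k)=0$.

Suppose that $e\geqslant1$ of the signs $\eps_0,\eps_1$ are negative.
Then $d(\varphi\chi)/ds$ is a fixed product of powers of $s$ and $1-s$,
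times a polynomial of degree at most $M-2+\mu_\eps+e$. This polynomial
has $M$ prescribed roots. It determines $\chi$, because $\varphi\chi$
contains a half-odd power and cannot be a nonzero constant. Thus
\begin{equation}\label{dimV}
\dim V_\eps(0)\leqslant\max(0,\mu_\eps+e-1).
\end{equation}
In a pair with $\eps_0\ne\eps_1$, choose a member with
$\mu_\eps\leqslant0$; then \eqref{dimV} gives $0$. In a pair with
$\eps_0=\eps_1$, choose the member with $\eps_0=\eps_1=-1$. By
\eqref{norm} it has $\mu_\eps\leqslant0$, with equality only if
$\eps=(-1,-1,1,1)$ and $m_0+m_1=m_2+m_3$. Then \eqref{dimV} gives $1$ in
this exceptional case and $0$ otherwise.

By \eqref{gen}, the upper bound $G$ asserted in the theorem holds for
small $q\ne0$. By Proposition~\ref{p1}, the Wronskian of
$1,J_0,\dots,J_G$ vanishes for these $q$. By analytic continuation and
continuity it vanishes on all of $\Qq$, so $g\leqslant G$ everywhere.
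\end{proof}

\begin{cor}
Suppose that $m_0,\dots,m_3$ cannot be split into two pairs with equal
sums. Then, for every $a$ and every $M$, the least genus of a finite-gap
equation \eqref{eq:main} with $n_1=\dots=n_M=1$ is $g_0$.
\end{cor}

We now consider $n_k\geqslant2$. The normalization of Section~2 is no
longer assumed.

\begin{thm}\label{thm3}
Let equation \eqref{eq:main} be finite-gap.
\begin{enumerate}
\item[(a)] If $2\delta_k$ is not a period of $u$, then
$n_k\leqslant2M-2+\#\{i:m_i>0\}$.
\item[(b)] If $M=1$ and $2\delta_1$ is a period of $u$, then
$(m_0,\dots,m_3)$ is a permutation of $(m,m,m',m')$ for some $m,m'$, or
of $(n_1,0,0,0)$.
\item[(c)] For $M=1$ and given characteristics with $n_1\geqslant2$,
there are at most nine pairs $(a,b_1)$ for which the equation is
finite-gap and $2\delta_1$ is not a period of $u$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Write $\delta=\delta_k$. Let $x_1,\dots,x_r$ be the other poles of
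$u$ on the torus, with coefficients $c_1,\dots,c_r$, so that
$r=2M-1+\#\{i:m_i>0\}$. The function $\wp^{(2j+1)}/\wp'$ is a polynomial
of degree $j$ in $\wp$. So the conditions of Proposition~\ref{p2} say
that
\begin{equation}\label{mom}
\sum_{l=1}^rc_l\,\wp'(\delta-x_l)\,f(\wp(\delta-x_l))=0
\end{equation}
for all polynomials $f$ of degree less than $n_k$. If $n_k\geqslant r$,
interpolation extends \eqref{mom} to all polynomials. Then $u$ is even
about $\delta$ as well as about $0$, and $2\delta$ is a period.

(b) If $2\delta$ is a half-period, the $m_i$ are equal in pairs.
Otherwise $3\delta$ is a pole different from $\pm\delta$, so
$3\delta\equiv\omega_i$ and $m_i=n_1$ for some $i$. If $m_j>0$, then
$\omega_j-2\delta$ is a pole that is neither a half-period nor
$-\delta$. So it is $\delta$, and $j=i$.

(c) By (a), at least two of the $\nu_i$ are positive. Suppose that
$2\delta$ is a half-period. Then the numbers $\wp_i(\delta)$ take two
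distinct values, each of them twice and with opposite nonzero values of
$\wp_i'(\delta)$. Condition \eqref{mom} for $\deg f\leqslant1$ makes the
corresponding $\nu_i$ equal, so $2\delta$ is a period of $u$, which is
excluded. Hence $\wp'(2\delta)\ne0$.

The four numbers $y_i=\wp_i(\delta)-\wp(2\delta)$ are then distinct, and
their sum is zero. By the duplication formula,
\[
\wp'(x)^2\bigl(\wp(2x)-\wp(2\delta)\bigr)
=\prod_i\bigl(\wp(x)-\wp_i(\delta)\bigr).
\]
Differentiating at $x=\delta-\omega_i$, we get
$2\wp'(2\delta)\wp_i'(\delta)=\Pi_i$, where
$\Pi_i=\prod_{j\ne i}(y_i-y_j)$. Also $8\wp'(2\delta)=\sum\wp_i'(\delta)$.
Put $c=n_1(n_1+1)/8$. Condition \eqref{mom} for $f=1$ and for
$f(\wp)=\wp-\wp(2\delta)$ becomes
\[
C_3:=\sum_i(\nu_i+c)\Pi_i=0,\qquad C_4:=\sum_i\nu_iy_i\Pi_i=0 .
\]
These are a cubic and a quartic in the projective plane $\sum y_i=0$.

The point $(y_0:\dots:y_3)$ determines $(a,b_1)$. Indeed, for $j=1,2,3$
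the function $\wp_j$ is a M\"obius transform of $\wp$. This transform
permutes the four values $\wp_i(\delta)$ in a known way and sends
$\infty$ to $e_j$. So the point determines $\wp(\delta),e_1,e_2,e_3$ up
to a common affine map.

Both curves pass through the three points obtained by permuting
$(1:1:-1:-1)$, where the $y_i$ are not distinct. By B\'ezout's theorem
it remains to show that $C_3$ and $C_4$ have no common factor.

Suppose that $D$ is a common factor of degree $d\geqslant1$. By the
symmetry of the equations we may assume $\nu_0>0$. Let $\mathbf v_i$ be
the vector with $i$th coordinate $3$ and the other three equal to $-1$.
Since $C_3(\mathbf v_0)\ne0$, the polynomial $s\mapsto D(s\mathbf v_0+y)$
has degree $d$. The sum of its roots is a linear function of $y$, equal
to $-d$ at $y=\mathbf v_0$. As
$\mathbf v_1+\mathbf v_2+\mathbf v_3=-\mathbf v_0$, the $3d$ roots for
$y=\mathbf v_1,\mathbf v_2,\mathbf v_3$ have sum $d$.

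On the other hand, at the point $s\mathbf v_0+\mathbf v_l$ we have
\[
C_3=64(s-1)\bigl[(\nu_0+c)s^2-(\nu_l+c)\bigr],\qquad
C_4=64(s-1)\bigl[\nu_0s^2(3s-1)-\nu_l(3-s)\bigr].
\]
A common root is real and nonzero by the first formula. By the second it
is at least $1/3$, with equality only if $\nu_l=0$. So all $3d$ roots
equal $1/3$, and $\nu_1=\nu_2=\nu_3=0$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor2}
Let $M=1$. A point $b_1$ making equation \eqref{eq:main} finite-gap
exists for every $a$ if and only if either $n_1=1$, or $(m_0,\dots,m_3)$
is a permutation of $(m,m,m',m')$ or of $(n_1,0,0,0)$. For all other
characteristics it exists for at most nine values of $a$, and for none
if $n_1\geqslant5$.
\end{cor}

\begin{proof}
For $(m,m,m',m')$ take $2\delta_1$ to be the appropriate half-period.
If $m_i=n_1$ and the other $m_j$ vanish, take $\delta_1-\omega_i$ of
order three. In both cases $2\delta_1$ is a period of $u$. So $u$ is
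even about $\delta_1$, and it is finite-gap by Proposition~\ref{p2}. The
rest follows from Theorems~\ref{thm1} and~\ref{thm3}.
\end{proof}

\section*{Concluding remarks}

The existence theorem of \cite{Tr01,Sm} has two hypotheses, $M=1$ and
$n_1=1$. Theorem~\ref{thm1} removes the first. Corollary~\ref{cor2}
shows exactly how far the second can be relaxed when $M=1$.

Two questions are not settled here. Treibich \cite[\S1]{Tr25}
conjectured that a generic lattice carries no finite-gap potential
\eqref{pot} with some $n_k\geqslant2$. Potentials with a finer period
lattice, such as those of \cite[Remark 5]{Sm}, have to be excluded from
this statement. With that proviso Theorem~\ref{thm3} proves the
conjecture for $M=1$, but for $M\geqslant2$ it gives only
$n_k\leqslant2M+2$. Also, when the $m_i$ split into two pairs with equal
positive sums, we have not decided whether the genus $g_0$ is attained
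for every $a$ and $M$ by an equation with all $n_k=1$.

\appendix
\section{Simplest examples}

The examples are labelled by $(m_0,m_1,m_2,m_3)$. In the first two the
chain of Theorem~\ref{thm1} is explicit, and $u$ is a one-gap Lam\'e
potential of a finer lattice. The last two belong to the exceptional set
of Theorem~\ref{thm3}(c).

\begin{description}
\item[$(0,0,0,0)$, all $n_k=1$]
Here $\delta_k=(2k-1)\omega/(2M)$ and $g=1=g_0+1$. Since $u$ is not
constant, genus $g_0=0$ is impossible. So the second case of
Theorem~\ref{thm2} cannot be dropped.

\item[$(1,0,0,0)$, all $n_k=1$]
Here $\delta_k=2k\omega/(2M+1)$ and $g=g_0=1$.

\item[$(1,1,0,0)$, $M=1$, $n_1=2$]
Scale the lattice so that $\alpha\beta=1$, and put
$Z=\zeta(\delta_1)+1/\zeta(\delta_1)$. Then $\wp(2\delta_1)-e_1=T(Z)$,
where $T(Z)=(Z^2-4)/(4Z+4\sigma)$. The two conditions of
Proposition~\ref{p2} hold if $T'(Z)=-2/3$ and $T(Z)=Z$, that is, if
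$Z^2=-2$ and $Z=-4\sigma$. So the equation is finite-gap for
\[
8a^2+17a+8=0,\qquad b_1^2-4(a+1)b_1+a=0 .
\]

\item[$(5,1,1,1)$, $M=1$, $n_1=3$]
Let $a^2-a+1=0$ and $b_1=(a+1)/3$. Then the lattice is hexagonal,
$\wp(\delta_1)=0$ and $3\delta_1\equiv0$. Rotation by $2\pi/3$ fixes
$\pm\delta_1$, so the Laurent series of $u$ at $\delta_1$ contains only
the degrees $-2,1,4,7,\dots$. The coefficient in degree one is
$(30-9\cdot2-12)\wp'(\delta_1)=0$. So the equation is finite-gap.
\end{description}

\end{document}
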